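\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{The determinant of the conformal Laplacian\\ on the eight-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Branson conjectured that the round metric on an even-dimensional sphere extremizes the determinant of the conformal Laplacian among conformal metrics of the same volume. This is known in dimensions $2$, $4$ and $6$. We derive an explicit Polyakov formula in dimension $8$. From it we prove the conjectured inequality on $S^8$, with its case of equality, for all metrics of nonnegative Ricci curvature. We also prove it for metrics of nonnegative scalar curvature which either have nonnegative $\sigma_2$-curvature or are rotationally symmetric. We do not settle the conjecture on $S^8$ without curvature assumptions, and we exhibit an obstruction to removing them by the same method.
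\end{abstract}

\section{Introduction}

The product of the eigenvalues of a positive elliptic operator $L$ on a closed manifold diverges. Ray and Singer \cite{RS} gave it a value by continuing the series
$$\zeta(s)=\sum_{\lambda\in\mathrm{Spec}(L)}\lambda^{-s}$$
to the origin and setting $\det L:=e^{-\zeta'(0)}$. This number is not the integral of a local expression in the metric. Nevertheless, when $L$ is conformally covariant and the dimension is even, the ratio of its values at two conformal metrics can be computed locally. On surfaces this is Polyakov's formula \cite{Po}.

Such formulas turn extremal problems for the determinant into sharp inequalities. Onofri \cite{On} showed that the round metric on $S^2$ has the largest determinant for its area, and Osgood, Phillips and Sarnak \cite{OPS} treated all closed surfaces. For the conformal Laplacian in the standard conformal class, the round metric is a minimum on $S^4$ by the work of Branson, Chang and Yang \cite{BCY}, and a maximum on $S^6$ by the work of Branson \cite{Br2}. Branson \cite{Br1} conjectured that this alternation continues, and that the opposite one holds for the squared Dirac operator; see also \cite[Conjecture 1.6]{Mo}. On $S^8$ the round metric should therefore \emph{minimize} the determinant of the conformal Laplacian.

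The extremal results for determinants on higher-dimensional spheres that we know of, such as \cite{Ok,Mo,MO}, are local: they concern metrics close to the round one. In this paper we prove the conjectured inequality on $S^8$ under curvature conditions which involve no closeness to the round metric (Theorem \ref{main}). Nonnegative Ricci curvature is enough. This is a partial result. We do not treat arbitrary conformal factors, nor the Dirac operator.

The first step is an explicit formula for the determinant (Theorem \ref{poly}). In principle it could be extracted from the general expression for the fourth heat coefficient \cite{ABO,Av}. We take a route which can be followed by hand. Branson's continuation in the dimension \cite{Br2} determines the formula up to eight constants. We compute these from a representation of the heat invariants by Brownian loops, in the manner of the worldline method of quantum field theory \cite{Sc}. A related computation of the dilaton action of a free field in dimension $8$ appears in \cite{EO}.

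The second step follows the pattern of \cite{BCY,Br2}. One part of the formula is controlled by Beckner's inequality \cite{Be}, and the rest is a curvature integral. The new feature in dimension $8$ is that this integral can be negative on a conformally flat manifold with positive scalar curvature and vanishing Euler form. This is why curvature conditions appear.

The paper is organized as follows. Section \ref{prelim} fixes the notation and summarizes the results. The loop representation is proved in Section \ref{loops}, and conformally flat invariants of weight $8$ are analyzed in Section \ref{inv}. The Polyakov formula is obtained in Section \ref{form} and the extremal property in Section \ref{ext}. In Section \ref{close} we explain the limits of the method.

\section{Preliminaries}\label{prelim}

Let $(M,g)$ be a closed Riemannian manifold of dimension $d\geq 3$, and let $\Delta=\dive\nabla$. The Schouten tensor, its trace and the conformal Laplacian are
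$$A=\frac{\Ric-Jg}{d-2},\qquad J=\frac{\Scal}{2(d-1)},\qquad L_g=-\Delta+\Big(\frac d2-1\Big)J.$$
We define the local heat invariants $a_j$ by
$$\Tr(fe^{-tL_g})\sim(4\pi t)^{-d/2}\sum_{j\geq0}t^j\int fa_j\,dv\qquad(t\to0).$$
Under a conformal variation $\dot g=2\dot\omega g$, Branson and \O rsted \cite{BO1,BO2} showed that
\begin{equation}\label{vara}
\Big(\int a_j\,dv\Big)^{\displaystyle\cdot}=(d-2j)\int\dot\omega\,a_j\,dv
\end{equation}
and, if $d=8$ and $L_g$ is positive,
\begin{equation}\label{vard}
(\log\det L_g)^{\displaystyle\cdot}=-2(4\pi)^{-4}\int\dot\omega\,a_4\,dv.
\end{equation}

All our metrics are locally conformally flat. Their curvature tensor is then the Kulkarni--Nomizu product of $A$ and $g$, and the tensor $\nabla A$ is totally symmetric. Consequently
\begin{equation}\label{cod}
\dive A=\nabla J,\qquad \Delta A=\nabla^2J+d\,A^2-|A|^2g.
\end{equation}
In dimension $8$ the Chern--Gauss--Bonnet integrand is a multiple of
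\begin{equation}\label{euler}
\mathsf e:=24\sigma_4(A)=J^4-6J^2|A|^2+8J\tr A^3+3|A|^4-6\tr A^4,
\end{equation}
where $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues. Thus $\int\mathsf e\,dv$ is constant in a conformal class, and vanishes on tori.

Let $g_0$ be the metric of the unit sphere $S^8$. It has $J=4$ and $7!\,\vol(g_0)=1536\pi^4$. We need the known value (see \cite{Do})
\begin{equation}\label{z0}
(4\pi)^{-4}\int_{S^8}a_4\,dv=\zeta(0)=\frac{2}{8!}\int_0^1\prod_{k=0}^3(k^2-\nu^2)\,d\nu=-\frac{23}{113400}.
\end{equation}
Let $P=\prod_{k=0}^3(-\Delta_{g_0}+k(7-k))$. Beckner's inequality \cite{Be} states that if $e^{2\omega}g_0$ has the same volume as $g_0$, then
\begin{equation}\label{beck}
\int_{S^8}(\omega P\omega+2\cdot7!\,\omega)\,dv_0\geq0.
\end{equation}
Equality holds only when $e^{2\omega}g_0$ is the pull-back of $g_0$ by a conformal diffeomorphism. For the same metrics, the sharp Sobolev inequality reads $\int J\,dv\geq4\vol(g_0)$. By H\"older's inequality,
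\begin{equation}\label{yam}
\int J^4\,dv\geq4^4\vol(g_0),
\end{equation}
with equality at $g_0$.

We will show that, up to a positive factor and an additive constant, $\log\det L_g$ is $23$ times the left-hand side of (\ref{beck}) plus the integral of
\begin{equation}\label{R}
\begin{split}
R:={}&67(\Delta J)^2-356J^2\Delta J+372|A|^2\Delta J-496A(\nabla J,\nabla J)\\
&+848J^4-2368J^2|A|^2+1152J\tr A^3+396|A|^4.
\end{split}
\end{equation}
We then bound $\int R\,dv$ from below by a combination of $\int J^4dv$ and $\int\mathsf e\,dv$.

\section{Heat invariants and Brownian loops}\label{loops}

This section is valid in every dimension. Let $g=\rho\,dx^2=e^{2\omega}dx^2$ be a conformal metric on a flat torus $\R^d/\Lambda$, and let $\Delta_0$ be the flat Laplacian. Let $(B_t)_{0\leq t\leq1}$ be the Brownian bridge from $0$ to $0$ in $\R^d$ associated to the generator $\Delta_0$. Set
$$X=X(x,T):=\int_0^1\rho\big(x+\sqrt T\,B_t\big)\,dt.$$
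For a smooth function $f$ on $(0,\infty)$, the expectation $\Ex f(X)$ has a Taylor expansion in $\sqrt T$. The odd terms vanish because $B$ and $-B$ have the same law. We write $[T^j]$ for the coefficient of $T^j$.

\begin{proposition}\label{loop}
For every $j\geq 0$,
$$\int a_j\,dv=\int[T^j]\,\Ex\big(X^{d/2-j}\big)\,dx.$$
\end{proposition}

\pf The operator $L_g$ is conjugate to $-\rho^{-1}\Delta_0$ by a multiplication operator. Let $\mu>0$, put $H=-\Delta_0+\mu\rho$, and fix an integer $N>d/2$. Duhamel's formula and the cyclicity of the trace give
$$(-\partial_\mu)^N\Tr e^{-TH}=\Gamma(N)\,T\int_{t_1+\dots+t_N=T}\Tr\big(\rho e^{-t_1H}\cdots\rho e^{-t_NH}\big).$$
Therefore
\begin{equation}\label{res}
\Gamma(N)\Tr(L_g+\mu)^{-N}=\Gamma(N)\Tr(\rho H^{-1})^N=\int_0^\infty(-\partial_\mu)^N\Tr e^{-TH}\,\frac{dT}T.
\end{equation}
We expand both ends as $\mu\to\infty$. On the left, the coefficient of $\mu^{s}$ with $s=d/2-j$ is $(4\pi)^{-d/2}\Gamma(N-s)\int a_j\,dv$.

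On the right we use the Feynman--Kac formula. Loops in the class of $\lambda\in\Lambda\setminus\{0\}$ carry a factor $e^{-|\lambda|^2/4T-\mu T\min\rho}$, so together they contribute $O(\mu^{-\infty})$. After the substitution $T=r/\mu$, the contractible loops contribute
$$\Big(\frac{\mu}{4\pi}\Big)^{d/2}\int_0^\infty r^{N-d/2-1}\int\Ex\big(X^Ne^{-rX}\big)\Big|_{T=r/\mu}\,dx\,dr.$$
Expand the expectation in $T$. The remainder of order $k$ is bounded by $T^ke^{-r\min\rho}$ times a polynomial in $r$, so we may integrate term by term. Since $\int_0^\infty r^{N-s-1}X^Ne^{-rX}dr=\Gamma(N-s)X^s$, the result follows.
\eop

In dimension $8$ we set $K:=680400$ and define two functionals on flat tori:
\begin{equation}\label{GB}
\cG(\omega):=-K\int[T^4]\,\Ex(\log X)\,dx,\qquad \cB(\omega):=\int(\Delta_0^2\omega)^2dx.
\end{equation}
The factor $K$ only serves to clear denominators.

\section{Conformally flat invariants of weight eight}\label{inv}

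Let $I_1,\dots,I_9$ denote, in this order, the invariants
\begin{gather*}
(\Delta J)^2,\quad J^2\Delta J,\quad |A|^2\Delta J,\quad A(\nabla J,\nabla J),\\
J^4,\quad J^2|A|^2,\quad J\tr A^3,\quad |A|^4,\quad \tr A^4,
\end{gather*}
and let $\cI_i:=\int I_i\,dv$. We give $\nabla^kA$ the weight $k+2$.

\begin{lemma}\label{span}
On locally conformally flat manifolds, every complete contraction of weight $8$ of the tensors $\nabla^kA$ equals $\sum_{i=1}^9c_i(d)I_i$ plus a divergence, where the $c_i$ are polynomials in the dimension.
\end{lemma}

\pf Commuting derivatives produces contractions with more factors, whose coefficients are polynomial in $d$. We may therefore treat $\nabla^kA$ as totally symmetric and argue by descending induction on the number of factors.

The contractions with four factors are $I_5,\dots,I_9$. Those with three factors reduce, after an integration by parts, to
$$J|\nabla J|^2,\quad \langle\nabla|A|^2,\nabla J\rangle,\quad A(\nabla J,\nabla J),\quad J|\nabla A|^2,\quad A_{ij}\nabla_kA_{il}\nabla_kA_{jl}.$$
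Up to divergences, the first three are multiples of $I_2,I_3,I_4$. The last two equal $\frac12I_3-J\langle A,\Delta A\rangle$ and $-\frac12\langle A^2,\Delta A\rangle$, again up to divergences. In these we substitute (\ref{cod}) and integrate by parts, using $\dive A^2=A\nabla J+\frac12\nabla|A|^2$.

A contraction with two factors reduces to $J\Delta^2J$ or $\langle A,\nabla^2\Delta J\rangle$, hence to $I_1$. A contraction with one factor reduces to the divergence $\Delta^3J$.
\eop

\begin{lemma}\label{test}
Regard $\cI_1,\dots,\cI_9$ as functionals of the metric $e^{2\omega}dx^2$ on all flat $8$-tori. Then $\cI_1,\dots,\cI_8$ are linearly independent, so the only relations among $\cI_1,\dots,\cI_9$ are the multiples of $\int\mathsf e\,dv=0$. If $\cG-23\cB$ lies in their span, then it equals $\int R\,dv$.
\end{lemma}

\pf We evaluate the functionals in two ways.

\medskip\noindent\emph{Small conformal factors.}
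Write $e^{-\omega}=u=1+v$. With all derivatives on the right taken in the flat metric, and with $A$ viewed as an endomorphism,
\begin{equation}\label{uform}
A=u\nabla^2u-\tfrac12|\nabla u|^2,\qquad \Delta f=u^2\Delta_0f-6u\nabla u\cdot\nabla f,\qquad dv_g=u^{-8}dx.
\end{equation}
We expand in $v$ and pass to Fourier series. The quadratic part of each functional has as symbol a multiple of $|\xi|^8$. The cubic part has a symbol defined on $\xi_1+\xi_2+\xi_3=0$. After averaging over permutations it is a symmetric polynomial in $p_a=|\xi_a|^2$. We use the basis
$$m_4=\sum_ap_a^4,\quad m_{31}=\sum_{a\neq b}p_a^3p_b,\quad m_{22}=\sum_{a<b}p_a^2p_b^2,\quad m_{211}=p_1p_2p_3\sum_ap_a.$$

If $\sum\xi_a=0$, then
$$\Ex\exp\Big(i\sqrt T\sum_a\xi_a\cdot B_{t_a}\Big)=\exp\Big(T\sum_{a<b}\xi_a\cdot\xi_b\,|t_a-t_b|\big(1-|t_a-t_b|\big)\Big).$$
For two points the exponent is $-T|\xi|^2\alpha(1-\alpha)$, with $\alpha$ uniform on $[0,1]$. The mean of $\alpha^4(1-\alpha)^4$ is $1/630$. For three points the exponent is
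$$-T(p_1\alpha_2\alpha_3+p_2\alpha_1\alpha_3+p_3\alpha_1\alpha_2),$$
with $\alpha$ uniform on the simplex. The mean of a monomial $\alpha^k$ of degree $8$ is $2\,k_1!k_2!k_3!/10!$. Expanding $\log X$ in powers of $X-1$, we find that the quadratic and cubic symbols of $\cG$ in the variable $\rho-1$ are
$$\tfrac{45}2|\xi|^8\qquad\text{and}\qquad-3\big(m_4+m_{31}+m_{22}+\tfrac32m_{211}\big).$$
We then substitute $\rho-1=-2v+3v^2+\cdots$. In $\cB$ we substitute $\omega=-v+v^2/2+\cdots$.

By (\ref{uform}), $\cI_1=\int(u^{-4}\Delta J)^2dx$. The linear part of $u^{-4}\Delta J$ is $\Delta_0^2v$. Its quadratic part, on the frequencies $\xi_2,\xi_3$, has symbol
$$-2p_1^2+p_1(p_2+p_3)+\tfrac12(p_2^2+p_3^2)+3p_2p_3.$$
For $\cI_2,\cI_3,\cI_4$ only the linear part $\nabla^2v$ of $A$ is needed, and $\cI_5,\dots,\cI_8$ vanish to this order. We obtain:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|cccc}
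&|\xi|^8&m_4&m_{31}&m_{22}&m_{211}\\ \hline
\cG&90&-66&24&24&36\\
\cB&1&-1/3&0&0&0\\ \hline
\cI_1&1&-4/3&2/3&2/3&2\\
\cI_2&0&0&0&0&1/3\\
\cI_3&0&1/12&-1/6&1/6&1/6\\
\cI_4&0&0&-1/12&1/6&1/12
\end{array}
$$
The last four rows are independent. Hence a functional $\sum_{i\leq8}c_i\cI_i$ determines $c_1,\dots,c_4$. For $\cG-23\cB$ the table gives $67,-356,372,-496$.

\medskip\noindent\emph{Harmonic oscillators.}
For $1\leq p\leq7$ take $\rho=1+|x|^2$ with $x\in\R^p$, on the product of $\R^p$ with a flat $(8-p)$-torus of volume $1$. All our integrands are polynomials of total order $8$ in the derivatives of $\omega$ of positive order. Let $\chi$ be a cut-off function equal to $1$ near $0$. Replacing $\omega$ by $\chi(|x|/r)(\omega-\log r)$ changes each integral by $O(r^{p-8})$, and the new function can be placed on a large torus. So linear relations valid on tori hold for these metrics too.

Put $w=(1+|x|^2)^{-1}$. By (\ref{uform}), the eigenvalues of $w^{-2}A$ are $(3-5w)/2$ in the radial direction, $(w-3)/2$ with multiplicity $p-1$, and $(w-1)/2$ with multiplicity $8-p$. Moreover $dv=w^{-4}dx$ and
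\begin{align*}
J&=w^2(w-p-1),\\
|\nabla J|^2&=4w^6(1-w)(2p+2-3w)^2,\\
\Delta J&=w^4\big(4p(p+1)+(12-6p)w-12w^2\big),\\
\Delta_0^2\omega&=w^2\big((p-2)(8-2p)+(64-16p)w-48w^2\big).
\end{align*}
The functionals $\cB$ and $\cI_i$ are now computed from
$$\int w^4dx=\tfrac16\pi^{p/2}\Gamma(4-\tfrac p2),\qquad\int w^{k+1}dx=\Big(1-\frac p{2k}\Big)\int w^kdx.$$

For $\cG$ we write $\log X=\int_0^\infty(e^{-t}-e^{-tX})\,dt/t$. The trace of $\exp(T\Delta_0-t|x|^2)$ on $\R^p$ is $(2\sinh y)^{-p}$, where $y=\sqrt{tT}$. Hence
$$\int_{\R^p}\Ex\,e^{-tX}dx=e^{-t}\Big(\frac\pi t\Big)^{p/2}\Big(\frac y{\sinh y}\Big)^p.$$
The function $[T^4]\Ex\,e^{-tX}$ is $t^4e^{-t\rho}$ times a polynomial in $t|x|^2$, so Fubini's theorem applies for $p<8$. It gives $\cG=6K\beta_p\int w^4dx$, where $\beta_p$ is the coefficient of $y^8$ in $(y/\sinh y)^p$:
$$\beta_1=\frac{127}{604800},\quad\beta_2=\frac1{675},\quad\beta_4=\frac{41}{2835},\quad\beta_6=\frac{289}{4725}.$$
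In the next table each column is scaled so that $\int w^4dx$ takes the value shown in the first row.
$$
\renewcommand{\arraystretch}{1.1}
\begin{array}{c|rrrr}
&p=1&p=2&p=4&p=6\\ \hline
\int w^4dx&640&140&70&140\\ \hline
\cG&548640&846720&4132800&34957440\\
\cB&11520&9216&23040&138240\\ \hline
\cI_1&11344&40896&348976&3625344\\
\cI_2&3544&12384&100792&1028784\\
\cI_3&1416&4320&27096&244896\\
\cI_4&34&360&6178&77724\\ \hline
\cI_5&1149&3756&29130&292044\\
\cI_6&526&1320&7864&69696\\
4\,\cI_7&1425&2172&7446&46020\\
\cI_8&344&480&2180&16944
\end{array}
$$
Modulo $11$, the columns of the bottom block are $(5,9,6,3)$, $(5,0,5,7)$, $(2,10,10,2)$ and $(5,0,7,4)$. They are independent, so this block is invertible. Hence $c_5,\dots,c_8$ are determined as well. Finally, the coefficients in (\ref{R}) satisfy $\cG-23\cB=\sum_{i\leq 8}c_i\cI_i$ in each of the four columns.
\eop

\section{The Polyakov formula}\label{form}

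We recall the $Q$-curvature of order $8$ of a locally conformally flat metric in dimension $d\geq8$. Put $s=d/2-4$. In a chart where $g=e^{2\omega}dx^2$, set
$$Q:=s^{-1}e^{-(s+8)\omega}\Delta_0^4e^{s\omega}.$$
For $s=0$ this means $Q=e^{-8\omega}\Delta_0^4\omega$. The definition is independent of the chart, by Liouville's theorem and the M\"obius covariance of $\Delta_0^4$. When $d=8$ one also uses that $\Delta_0^4\log|x|=0$ away from the origin. On $S^8$, stereographic projection gives the familiar identity
\begin{equation}\label{Qs}
Q\,dv=(P\omega+7!)\,dv_0\qquad\text{for }g=e^{2\omega}g_0.
\end{equation}

Around any point we can choose the chart so that $\omega$ and $d\omega$ vanish at that point. By (\ref{uform}), the higher derivatives of $\omega$ there are universal expressions in the tensors $\nabla^kA$. So $Q$ is a combination of complete contractions of weight $8$ with coefficients polynomial in $d$. The same is true of $a_4$, which is a universal expression in the curvature and in the potential $(d/2-1)J$.

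\begin{theorem}\label{poly}
For every metric $g=e^{2\omega}g_0$ on $S^8$,
$$(4\pi)^4K\log\frac{\det L_g}{\det L_{g_0}}=23\int(\omega P\omega+2\cdot7!\,\omega)\,dv_0+\int R_g\,dv_g-\int R_{g_0}\,dv_0,$$
where $K=680400$ and $R$ is given by \textup{(\ref{R})}.
\end{theorem}

\pf Let $\omega$ be a function on a flat $8$-torus. We pull it back to the product with a flat $(d-8)$-torus of volume $1$. Each of the functionals $\int a_4\,dv$, $\int Q\,dv$ and $\cI_i$ has the form $\int e^{2s\omega}\Pi\,dx$, where $\Pi$ is a polynomial in $s$ and in the derivatives of $\omega$. This defines them for all real $s$.

An identity between such functionals which holds for all integers $d\geq8$ holds for all $s$. Indeed, the Euler--Lagrange expression of the difference is $e^{2s\omega}$ times a polynomial in $s$ with infinitely many zeros, and all the functionals vanish at $\omega=0$. In the same way (\ref{vara}) extends to all $s$.

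By Proposition \ref{loop} and the definition of $Q$,
$$\int a_4\,dv=\int[T^4]\,\Ex(X^s)\,dx,\qquad\int Q\,dv=s^{-1}\int(\Delta_0^2e^{s\omega})^2dx.$$
Both vanish at $s=0$, and their derivatives there are $-\cG/K$ and $\cB$.

By Lemma \ref{span}, both $a_4$ and $Q$ are combinations of $I_1,\dots,I_9$ up to divergences. By Lemma \ref{test}, at $s=0$ these combinations are multiples of $\mathsf e$. On the round $S^8$ we have $\int\mathsf e\,dv\neq0$, while (\ref{z0}) and (\ref{Qs}) give
$$\int(Ka_4+23Q)\,dv=-23\cdot1536\pi^4+23\cdot1536\pi^4=0.$$
It follows that on tori $\int(Ka_4+23Q)\,dv=\sum_ic_i(s)\cI_i$, with polynomials $c_i$ which all vanish at $s=0$. Differentiating at $s=0$, we see that $\cG-23\cB$ lies in the span of the $\cI_i$. Lemma \ref{test} now gives
\begin{equation}\label{flat}
\cG=23\cB+\int R\,dv.
\end{equation}

In dimension $8$, write the conformal variation of $\int R\,dv$ as $\int\dot\omega R^\sharp dv$, where $R^\sharp$ is a local invariant. Differentiating (\ref{vara}) at $s=0$ gives $\dot\cG=-2K\int\dot\omega\,a_4\,dv$. Thus (\ref{flat}) implies
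$$-2Ka_4=46\,Q+R^\sharp.$$
This identity is local, so it holds for every locally conformally flat metric in dimension $8$. We insert it in (\ref{vard}) and integrate along the path $e^{2t\omega}g_0$, $0\leq t\leq1$, using (\ref{Qs}).
\eop

\section{The extremal property}\label{ext}

From now on $d=8$. Let $E=A-\frac J8g$ be the trace-free Schouten tensor, so that $\Ric=6E+\frac74Jg$. We omit $dv$ from the integrals. Formulas (\ref{R}) and (\ref{euler}) become
\begin{equation}\label{RE}
\begin{split}
\int R=\int\Big[&67(\Delta J)^2+557J|\nabla J|^2+372|E|^2\Delta J-496E(\nabla J,\nabla J)\\
&+\tfrac{9219}{16}J^4-1837J^2|E|^2+1152J\tr E^3+396|E|^4\Big]
\end{split}
\end{equation}
and
\begin{equation}\label{eE}
\mathsf e=\tfrac{105}{256}J^4-\tfrac{45}{16}J^2|E|^2+5J\tr E^3+3|E|^4-6\tr E^4.
\end{equation}

\begin{proposition}\label{sq}
On a closed locally conformally flat $8$-manifold with $J\geq0$, for every real number $t$,
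\begin{align*}
\int R\geq\int\Big[&\big(\tfrac{846}5+133t\big)J|\nabla J|^2+(152t-784)E(\nabla J,\nabla J)\\
&+\tfrac{9219}{16}J^4-(349+76t^2)J^2|E|^2+7104J\tr E^3+396|E|^4\Big].
\end{align*}
\end{proposition}

\pf Let $S$ be the trace-free part of $\nabla^2J$. Since $\dive E=\frac78\nabla J$,
\begin{equation}\label{ES}
\int J\langle E,S\rangle=-\int\Big[E(\nabla J,\nabla J)+\tfrac78J|\nabla J|^2\Big].
\end{equation}
Bochner's formula gives $\int|S|^2=\int[\frac78(\Delta J)^2-\Ric(\nabla J,\nabla J)]$. Therefore
\begin{equation}\label{one}
\begin{split}
0\leq\int|S+tJE|^2=\int\Big[&\tfrac78(\Delta J)^2-(6+2t)E(\nabla J,\nabla J)\\
&-\tfrac74(1+t)J|\nabla J|^2+t^2J^2|E|^2\Big].
\end{split}
\end{equation}

Next, (\ref{cod}) gives $\langle E,\Delta E\rangle=\langle E,S\rangle+8\tr E^3+2J|E|^2$. We multiply the identity $|\nabla E|^2=\frac12\Delta|E|^2-\langle E,\Delta E\rangle$ by $J$, integrate, and use (\ref{ES}):
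$$\int J|\nabla E|^2=\int\Big[\tfrac12|E|^2\Delta J+E(\nabla J,\nabla J)+\tfrac78J|\nabla J|^2-8J\tr E^3-2J^2|E|^2\Big].$$
The tensor $\nabla A$ is totally symmetric with trace $\nabla J$, so its pure trace part has squared norm $\frac3{10}|\nabla J|^2$. Hence
$$|\nabla E|^2=|\nabla A|^2-\tfrac18|\nabla J|^2\geq\tfrac7{40}|\nabla J|^2.$$
Since $J\geq0$, we deduce
\begin{equation}\label{two}
0\leq\int\Big[\tfrac12|E|^2\Delta J+E(\nabla J,\nabla J)+\tfrac7{10}J|\nabla J|^2-8J\tr E^3-2J^2|E|^2\Big].
\end{equation}
Subtract from (\ref{RE}) $76$ times the integral in (\ref{one}) and $744$ times the integral in (\ref{two}). What remains is the asserted lower bound plus $\frac12\int(\Delta J)^2$.
\eop

\begin{theorem}\label{main}
Let $g=e^{2\omega}g_0$ be a metric on $S^8$ with $\vol(g)=\vol(g_0)$. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $\Ric\geq0$;
\item[(b)] $\Scal\geq0$ and $\sigma_2(A)\geq0$, the latter meaning $|\Ric|^2\leq\frac27\Scal^2$;
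\item[(c)] $\Scal\geq0$ and $\omega$ is invariant under $O(8)$.
\end{enumerate}
Then
$$\det L_g\geq\det L_{g_0},$$
with equality if and only if $g$ is the pull-back of $g_0$ by a conformal diffeomorphism.
\end{theorem}

\pf We will find in each case a number $\tau\in[0,1400]$ such that
\begin{equation}\label{goal}
\int R\geq\tau\int\mathsf e+\alpha\int J^4,\qquad\alpha:=\tfrac{9219}{16}-\tfrac{105}{256}\tau.
\end{equation}
This suffices. Indeed, $\alpha>0$ in this range, and (\ref{goal}) is an equality at $g_0$. Since $\int\mathsf e$ does not depend on $\omega$, (\ref{yam}) then gives $\int R_g\,dv_g\geq\int R_{g_0}dv_0$. The inequality follows from Theorem \ref{poly} and (\ref{beck}). Equality forces equality in (\ref{beck}), so $g$ is a conformal pull-back of $g_0$. The converse is clear.

\medskip\noindent\emph{Cases (a) and (b).}
In case (a) the eigenvalues of $E$ are at least $-\frac7{24}J$. Their sum is zero, so they are at most $\frac{49}{24}J$. In case (b) we have $|E|^2\leq\frac78J^2$, so the same upper bound holds.

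Take $t=13/4$ in Proposition \ref{sq}. The gradient terms are then
$$\tfrac{12029}{20}J|\nabla J|^2-290E(\nabla J,\nabla J),$$
and they are nonnegative because $290\cdot\frac{49}{24}<593<\frac{12029}{20}$. Using (\ref{eE}) and $\tr E^4\geq\frac18|E|^4$, we get for $\tau\geq0$
$$\int R-\tau\int\mathsf e-\alpha\int J^4\geq\int W_\tau,$$
where
$$W_\tau:=\big(\tfrac{45}{16}\tau-1152\big)J^2|E|^2+(7104-5\tau)J\tr E^3+\big(396-\tfrac94\tau\big)|E|^4.$$

In case (a), let $e_i$ be the eigenvalues of $E$ and let $b=\frac7{24}J$. For every real $c$,
$$0\leq\sum_i(e_i+b)(e_i-c)^2=\tr E^3+(b-2c)|E|^2+8bc^2.$$
Where $J>0$ we choose $c=|E|^2/(8b)$ and obtain
$$J\tr E^3\geq\tfrac37|E|^4-\tfrac7{24}J^2|E|^2.$$
Where $J=0$ we have $E=0$, and this holds trivially. With $\tau=768$ it follows that
$$W_\tau=1008J^2|E|^2+3264J\tr E^3-1332|E|^4\geq56J^2|E|^2+66|E|^4\geq0.$$

In case (b) we have $|J\tr E^3|\leq J^2|E|^2$ and $|E|^4\leq\frac78J^2|E|^2$. With $\tau=1400$,
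$$W_\tau=\tfrac{5571}2J^2|E|^2+104J\tr E^3-2754|E|^4\geq271J^2|E|^2\geq0.$$

\medskip\noindent\emph{Case (c).}
At each point $E$ has an eigenvalue of multiplicity at least $7$, so $\tr E^4=\frac{43}{56}|E|^4$. Take $t=98/19$ in Proposition \ref{sq}. The term $E(\nabla J,\nabla J)$ disappears, and $349+76t^2<2371$. With $\tau=1400$, (\ref{eE}) gives
$$\int R-\tau\int\mathsf e-\alpha\int J^4\geq\int\Big[1566J^2|E|^2+104J\tr E^3+2646|E|^4\Big].$$
The integrand is nonnegative, since $2|J\tr E^3|\leq J^2|E|^2+|E|^4$. This proves (\ref{goal}) in all cases.
\eop

\section{Closing remarks}\label{close}

The metrics in Theorem \ref{main} do not form a compact set modulo diffeomorphisms. For example, capping off an arbitrarily long cylinder $S^7\times[0,\ell]$ in a rotationally symmetric, convex way gives a metric of nonnegative curvature conformal to $g_0$.

The sign of the scalar curvature alone is not enough for our argument. Let $Y$ be a closed hyperbolic $3$-manifold. The product $S^5\times Y$ is locally conformally flat. Its Schouten tensor is parallel, with eigenvalue $\frac12$ five times and $-\frac12$ three times. Thus $J=1$, $|A|^2=2$, $\tr A^3=\frac14$ and $\tr A^4=\frac12$, which gives
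$$\mathsf e=0,\qquad R=848-4736+288+1584=-2016.$$
Consequently, for no value of $\tau$ can $R-\tau\mathsf e$ be written as the divergence of a natural vector field plus a local invariant which is nonnegative whenever $J\geq0$.

This is not a counterexample to Branson's conjecture, which concerns the sphere. It shows that a proof for all metrics on $S^8$ needs more than (\ref{beck}), (\ref{yam}) and pointwise inequalities between curvature invariants modulo divergences. We do not know whether the conclusion of Theorem \ref{main} holds without curvature assumptions.

\end{document}
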